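\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lp}{loop}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Universality of non commutative truncated polynomial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10; Secondary 16S80, 03D35}
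\keywords{Twisting maps, formal extensions, obstructions, undecidability}

\begin{abstract}
Upper triangular twisted tensor products of an algebra with $k[y]/\langle y^n\rangle$ are built one order at a time, against obstructions in Hochschild cohomology. For finite dimensional algebras over $\Q$ we determine which moduli problems this process can produce. Up to a trivial factor they are exactly the recursively presented affine schemes, and a single algebra realizes all of them. For this algebra no algorithm decides whether a twisting map extends to all orders, the approximation theorem fails, and every affine variety over $\Q$ is a retract of a scheme of truncated polynomial extensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ and $C$ be algebras over a commutative ring $k$. An algebra that contains $A$ and $C$, and whose multiplication identifies it with $A\ot_k C$, is called a twisted tensor product of $A$ with $C$ (see \cite{CSV}). It is described by its twisting map $s\colon C\ot_k A\to A\ot_k C$, which tells how to move an element of $C$ past an element of $A$. The central question of the subject is to find all the twisting maps between two given algebras. Cibils answered it for $A=k^m$ and $C=k\times k$ in~\cite{C}. Large families are known for $k^m$ and $k^n$ \cite{AGGV}, and for two polynomial rings in one variable \cite{GGV1,CG,BV}.

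Guccione, Guccione and Valqui took up the case $C=C_n:=k[y]/\langle y^n\rangle$ in~\cite{GGV2}. They call a twisting map {\em upper triangular} if it has the form
$$
s(y\ot a)=\gamma_1(a)\ot y+\gamma_2(a)\ot y^2+\dots+\gamma_{n-1}(a)\ot y^{n-1}.
$$
They prove that the obstruction to passing from $C_n$ to $C_{n+1}$ is a class in the second Hochschild cohomology group of $A$, with coefficients twisted by $\gamma_1$ \cite[Theorem~4.1]{GGV2}. When the process can be continued forever it gives a ring structure on $A[[y]]$, called a {\em formal extension}, and they point out the close parallel with the formal deformations of Gerstenhaber~\cite{Ge}. They also compute the first obstructions when $\gamma_1=\ide$, and they classify the formal extensions under some vanishing hypotheses. A related cohomology theory is due to Brzezi\'nski~\cite{Brz}, and formal extensions of local fields were studied by Zheglov~\cite{Z}.

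What remains is to understand the whole sequence of obstructions and the set of formal extensions that it cuts out. For the deformations of a finite dimensional algebra the corresponding answer is well known. They are the arcs on a scheme of finite type, so by Greenberg's theorem~\cite{Gr} a deformation that extends to a sufficiently high order extends to a formal one.

For formal extensions the answer is entirely different. Call a commutative $\Q$-algebra {\em recursively presented} if it is the quotient of $\Q[X_0,X_1,\dots]$ by a recursively enumerable family of polynomials. If $A$ is finite dimensional over $\Q$, the formal extensions with a given truncation are evidently the points of such an algebra. Our main result, Theorem~\ref{main}, is the converse:

\smallskip

{\em There are a finite dimensional $\Q$-algebra $A$ and an integer $n$ with the following property. For every recursively presented commutative $\Q$-algebra $B$ there is an upper triangular twisting map $s\colon C_n\ot A\to A\ot C_n$ whose formal extensions over any commutative $\Q$-algebra $k$, taken up to equivalence, are in natural bijection with $\Hom(B,k)$.}

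\smallskip

\noindent This gives the following facts about that one algebra $A$:

\begin{itemize}

\smallskip

\item[-] No algorithm decides whether an upper triangular twisting map extends to all orders. When it does not, the order at which the extension breaks down admits no computable bound.

\smallskip

\item[-] Some twisting map extends to every finite order over $\Q$, but has formal extensions only over fields of infinite transcendence degree.

\smallskip

\item[-] Every affine scheme of finite type over $\Q$ is a retract of the scheme of twisting maps $C_N\ot A\to A\ot C_N$ with a prescribed truncation, for all large~$N$.

\smallskip

\end{itemize}
So the inductive construction of~\cite{GGV2} cannot be completed to an effective classification. The algebra $A$ is triangular, its radical has cube zero, and its formal {\em deformations} are unobstructed.

The theorem is a statement in characteristic zero, and its proof uses twisting maps for which $\gamma_1$ is not injective. For bijective twisting maps we obtain less. We show that their extension problem is at least as hard as the Skolem problem on zeros of linear recurrences, and we do not know whether it is undecidable.

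The result is in the spirit of Higman's embedding theorem~\cite{H} and of Murphy's law in the forms of Vakil~\cite{V} and Jelisiejew~\cite{J}. Undecidability and failure of approximation for power series solutions of partial differential equations are due to Denef and Lipshitz~\cite{DL}. We borrow three devices. Cutting out an algebra of operators by invariant subspaces goes back to Brenner~\cite{Br}. Storing the registers of a machine in the prime factorization of an integer is due to Minsky and Conway \cite{Mi,Co}. Turning an iteration on integers into functional equations for a power series appears in the work of Berg and Meinardus on the Collatz problem~\cite{BM}.

\smallskip

Throughout, $k$ is an arbitrary commutative $\Q$-algebra, and $E_k:=E\ot_{\Q}k$ for a $\Q$-vector space $E$. Algebras, subalgebras and algebra maps are unitary.

\smallskip

The paper has five sections. Section~1 fixes the notation. In Section~2 we construct algebras whose formal extensions are the solutions of prescribed equations between composites of power series. In Section~3 we specialize these to equations between vector fields on the formal line. In Section~4 we show that such equations can run programs on the coefficients of a series and multiply the results. Section~5 contains the main theorem and its consequences.

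\section{Preliminaries}

We first recall how upper triangular twisting maps are described by power series of operators, and then we introduce the schemes that parametrize them.

\subsection{Formal extensions}
Let $A$ be a $k$-algebra. Given $\gamma=\sum_{j\ge 1}\gamma_jy^j$ in $\End_k(A)[[y]]$, we write $\gamma^i$ for its $i$-th power in this ring. Consider the conditions
\begin{equation}\label{product}
\gamma(1)=y\quad\text{and}\quad \gamma(ab)=\sum_{i\ge 1}\gamma_i(a)\gamma^i(b)\quad\text{for all $a,b\in A$.}
\end{equation}
By \cite[Proposition~1.2, Corollary~1.6 and Remark~1.7]{GGV2}, the rule $s(y^i\ot a)=\gamma^i(a)$ identifies the upper triangular twisting maps $C_n\ot A\to A\ot C_n$ with the series $\gamma$, taken modulo $y^n$, that satisfy~\eqref{product} modulo $y^n$. A {\em formal extension} of $A$ is a series that satisfies~\eqref{product} exactly. It makes $A[[y]]$ a ring in which $y^ia=\gamma^i(a)$.

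A {\em parameter} of this ring is an element $y'=y+a_2y^2+a_3y^3+\cdots$ with $a_j\in A$. Each element of the ring is uniquely of the form $\sum b_jy'^j$ with $b_j\in A$, so expanding the products $y'a$ in powers of $y'$ gives another formal extension. The formal extensions obtained in this way are said to be {\em equivalent} to $\gamma$. This is the notion of \cite[Definition~4.11]{GGV2}. If $y'\equiv y\pmod{y^n}$, the change of parameter does not alter $\gamma$ modulo $y^n$.

\subsection{Schemes of extensions}\label{schemes}
Let $A$ be a finite dimensional $\Q$-algebra and let $s\colon C_n\ot A\to A\ot C_n$ be an upper triangular twisting map defined over $\Q$. For $N\ge n$, let $X_N(s,k)$ be the set of upper triangular twisting maps $C_N\ot_k A_k\to A_k\ot_k C_N$ that agree with $s$ modulo $y^n$. Let $X_\infty(s,k)$ be the set of formal extensions of $A_k$ that agree with $s$ modulo $y^n$.

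Conditions~\eqref{product} are polynomial equations in the matrix entries of the maps $\gamma_j$. Therefore
$$
X_N(s,k)=\Hom(O_N,k)\quad\text{and}\quad X_\infty(s,k)=\Hom(O_\infty,k),
$$
where each $O_N$ is a commutative $\Q$-algebra with a finite presentation that can be computed from $A$, $s$ and $N$, and $O_\infty=\varinjlim O_N$. In particular $O_\infty$ is recursively presented.

\section{A family of finite dimensional algebras}

The purpose of this section is to attach an algebra $A(S,T)$ to a pair of commutative algebras, and to find a normal form for its formal extensions.

Let $\Lambda$ and $\Lambda'$ be algebras, and let $F=\sum F_jy^j\in\Lambda[[y]]$ and $G\in\Lambda'[[y]]$ be series without constant term. We put
$$
F\star G:=\sum_{j\ge1}F_j\ot G^j\in(\Lambda\ot\Lambda')[[y]].
$$
If one of the two series has scalar coefficients, or if both have coefficients in the same commutative algebra, then $F\circ G:=\sum F_jG^j$ denotes the usual composite. Inverses of series are taken with respect to composition.

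Fix a finite dimensional commutative $\Q$-algebra $S$, an algebra map $\varepsilon\colon S\to\Q$ and a subalgebra $T\subseteq S\ot S$ on which $\varepsilon\ot\ide$ and $\ide\ot\varepsilon$ coincide. Set $U:=S\oplus S$. Let $U_1,\dots,U_m$ be the subspaces $0\oplus S$ and $\{(x,bx):x\in S\}$, where $b$ runs through $0$, $1$ and a basis of $S$.

\begin{lemma}\label{subspaces}
A $k$-linear endomorphism of $U_k$ preserves all the $(U_\sigma)_k$ if and only if it is the multiplication by an element of $S_k$.
\end{lemma}

\begin{proof}
Preserving $0\oplus S$ and the graphs of $0$ and $1$ means having the form $\phi\oplus\phi$. Such a map preserves the graph of $b$ if and only if $\phi$ commutes with multiplication by $b$. This holds for all $b$ exactly when $\phi$ is the multiplication by $\phi(1)$.
\end{proof}

Put $L_0=R_0:=U$, and $L_\sigma=R_\sigma:=\Q$ for $1\le\sigma\le m$. Define subspaces $I_{\sigma\tau}\subseteq L_\sigma\ot R_\tau$ by
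$$
I_{00}:=T,\qquad I_{0\sigma}=I_{\sigma0}:=U_\sigma,\qquad I_{\sigma\tau}:=\Q\qquad(1\le\sigma,\tau\le m).
$$
Here $T$ is placed in the first summand of $U\ot U=(S\ot S)^4$.

\begin{definition}
The algebra $A=A(S,T)$ has orthogonal idempotents $1_v$ with sum $1$, indexed by the vertices $v=l_0,\dots,l_m,o,r_0,\dots,r_m$. Its Peirce components are
$$
1_vA1_v=\Q1_v,\quad 1_{l_\sigma}A1_o=L_\sigma,\quad 1_oA1_{r_\tau}=R_\tau,\quad 1_{l_\sigma}A1_{r_\tau}=(L_\sigma\ot R_\tau)/I_{\sigma\tau},
$$
and all the others are zero. The product of $u\in L_\sigma$ and $u'\in R_\tau$ is the class of $u\ot u'$.
\end{definition}

A formal extension of $A_k$ will be called {\em reduced} if $y$ commutes with all the $1_v$. Then $\gamma$ preserves each Peirce component. We write $F^{(\sigma)}$ and $G^{(\tau)}$ for its restrictions to $(L_\sigma)_k$ and $(R_\tau)_k$.

\begin{lemma}\label{reduced}
The reduced formal extensions of $A_k$ correspond bijectively to the families of series $F^{(\sigma)}$, $G^{(\tau)}$ without constant term such that the coefficients of $F^{(\sigma)}\star G^{(\tau)}$ preserve $(I_{\sigma\tau})_k$ for all $\sigma$ and $\tau$. The same is true modulo $y^n$.

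The parameters that commute with the $1_v$ are the elements $\sum_v1_v\varphi_v(y)$ with $\varphi_v\in y+y^2k[[y]]$. Passing to such a parameter replaces $F^{(\sigma)}$ and $G^{(\tau)}$ by
$$
\varphi_{l_\sigma}\circ F^{(\sigma)}\circ\varphi_o^{-1}\quad\text{and}\quad\varphi_o\circ G^{(\tau)}\circ\varphi_{r_\tau}^{-1}.
$$
\end{lemma}

\begin{proof}
Suppose that $\gamma$ preserves the Peirce components and that $\gamma(1_v)=1_vy$. Then~\eqref{product} holds automatically for $a$ and $b$ in Peirce components, except when $a\in L_\sigma$ and $b\in R_\tau$. In that case it says that $\gamma(ab)$ is the class of $(F^{(\sigma)}\star G^{(\tau)})(a\ot b)$. This proves the first two assertions.

A series $\sum a_jy^j$ commutes with the idempotents if and only if each $a_j$ lies in $\bigoplus_vk1_v$. Finally, let $y'=\sum1_v\varphi_v(y)$ and $a\in1_vA1_w$. Then $y'a=\varphi_v(y)a$ and $ay^j=a\,\varphi_w^{-1}(y')^j$, which gives the formulas.
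\end{proof}

We say that a series $F\in yS_k[[y]]$ is {\em admissible} if
\begin{equation}\label{admissible}
\varepsilon(F)=y\quad\text{and}\quad F\star F\in T_k[[y]].
\end{equation}
In this case, by Lemmas~\ref{subspaces} and~\ref{reduced}, there is a reduced formal extension $\gamma_F$ in which $F^{(0)}$ and $G^{(0)}$ are the multiplication by $F$, while $F^{(\sigma)}=G^{(\sigma)}=y$ for $\sigma\ge1$. In the same way, a series that satisfies~\eqref{admissible} modulo $y^n$ defines an upper triangular twisting map $C_n\ot A\to A\ot C_n$.

\begin{proposition}\label{normal}
Let $n\ge2$, let $F^0\in yS[[y]]$ satisfy~\eqref{admissible} modulo $y^n$, and let $s$ be the associated twisting map. The following facts hold:

\begin{enumerate}

\smallskip

\item Every element of $X_\infty(s,k)$ can be transformed into $\gamma_F$, for some admissible $F\equiv F^0\pmod{y^n}$, by passing to a parameter congruent to $y$ modulo $y^n$.

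\smallskip

\item Let $F$ and $\tilde F$ be admissible. A parameter transforms $\gamma_F$ into $\gamma_{\tilde F}$ if and only if it is a series $\varphi\in y+y^2k[[y]]$ such that $\tilde F=\varphi\circ F\circ\varphi^{-1}$.

\end{enumerate}
\end{proposition}

\begin{proof}
(1)\enspace Since $y$ commutes with the idempotents modulo $y^n$, the element $\sum1_vy1_v$ is a parameter congruent to $y$ modulo $y^n$. It commutes with the idempotents, so we may assume that the extension is reduced.

For $\sigma\ge1$ the scalar series $F^{(\sigma)}$ and $G^{(\sigma)}$ are congruent to $y$ modulo $y^n$. Taking $\varphi_{l_\sigma}:=(F^{(\sigma)})^{-1}$ and $\varphi_{r_\sigma}:=G^{(\sigma)}$ in Lemma~\ref{reduced}, we make them equal to $y$. The conditions on $I_{0\sigma}$ and $I_{\sigma0}$ then say that $F^{(0)}$ and $G^{(0)}$ preserve all the $U_\sigma$. By Lemma~\ref{subspaces} they are the multiplications by series $F,G\in yS_k[[y]]$.

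Again $\varepsilon(F)\equiv\varepsilon(G)\equiv y\pmod{y^n}$. Taking $\varphi_{l_0}:=\varepsilon(F)^{-1}$ and $\varphi_{r_0}:=\varepsilon(G)$, we arrange that $\varepsilon(F)=\varepsilon(G)=y$. Since $T$ is a subalgebra, the condition on $I_{00}$ means that $F\star G\in T_k[[y]]$. Hence
$$
F=(\ide\ot\varepsilon)(F\star G)=(\varepsilon\ot\ide)(F\star G)=G,
$$
and $F$ is admissible. All the changes made were trivial modulo $y^n$.

\smallskip

\noindent(2)\enspace Such a parameter commutes with the idempotents, so it has the form $\sum1_v\varphi_v(y)$. In both extensions $F^{(\sigma)}$ and $G^{(\sigma)}$ equal $y$ for $\sigma\ge1$, and the images of $F^{(0)}$ and $G^{(0)}$ under $\varepsilon$ equal $y$. By the formulas of Lemma~\ref{reduced} this forces $\varphi_v=\varphi_o$ for all $v$, and the assertion follows from the same formulas.
\end{proof}

\begin{remark}\label{equations}
Let $\Lambda$ be a commutative $\Q$-algebra and let $\phi,\psi\colon S\to\Lambda$ be algebra maps. The algebra map $\phi\psi\colon S\ot S\to\Lambda$, given by $a\ot b\mapsto\phi(a)\psi(b)$, takes $F\star F$ to $\phi(F)\circ\psi(F)$. Now consider finitely many equations of the form
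\begin{equation}\label{composite}
\phi(F)\circ\psi(F)=\tilde\phi(F)\circ\tilde\psi(F).
\end{equation}
Let $T$ be the subalgebra on which $\varepsilon\ot\ide=\ide\ot\varepsilon$ and $\phi\psi=\tilde\phi\tilde\psi$ for each equation. Then the admissible series are exactly the solutions of these equations with $\varepsilon(F)=y$.
\end{remark}

\section{Equations between vector fields}

In this section we choose $S$ so that the components of $F$ are vector fields $y\,g(y)\frac{d}{dy}$, together with some maps of the formal line that act on them. For $g,\tilde g\in k[[y]]$ and a prime $p$ we write
$$
\theta g:=y\frac{dg}{dy},\qquad[g,\tilde g]:=g\,\theta\tilde g-\tilde g\,\theta g,\qquad V_pg:=g(y^p).
$$
Note that $\theta g=[1,g]$.

\begin{definition}
A {\em system} consists of unknowns $g_1,\dots,g_r\in k[[y]]$ and finitely many equations of the following types, in which $g_0$ stands for the series $1$:

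\begin{itemize}

\smallskip

\item[E1)] $\sum c_ig_i=0$, with $c_i\in\Q$;

\smallskip

\item[E2)] $g_l=[g_i,g_j]$;

\smallskip

\item[E3)] $g_i=V_pg_j$, with $p$ prime;

\smallskip

\item[E4)] $g_j(\zeta y)=\sum_{d<\deg\chi}\zeta^dg_{i_d}(y)$ in $\bigl(k[\zeta]/\langle\chi\rangle\bigr)[[y]]$, where $\chi\in\Q[\zeta]$ is monic of positive degree and $\chi(0)\ne0$.

\smallskip

\end{itemize}
The {\em primes of the system} are those appearing in its equations of type E3).
\end{definition}

\begin{proposition}\label{realization}
Let $\mathcal E$ be a system and let $n\ge2$ be greater than all its primes. There is a finite dimensional $\Q$-algebra $A$, depending only on $\mathcal E$, with the following property. Let $g^0\in\Q[y]^r$ satisfy $\mathcal E$ modulo $y^{n-1}$, and let $\Sol(k)$ be the set of solutions of $\mathcal E$ over $k$ that are congruent to $g^0$ modulo $y^{n-1}$. Then one can compute from $g^0$ an upper triangular twisting map $s\colon C_n\ot A\to A\ot C_n$ for which there are bijections
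$$
\Sol(k)\times A_k[[y]]\longrightarrow X_\infty(s,k),
$$
natural in $k$. Two pairs give equivalent formal extensions if and only if their first components coincide.
\end{proposition}

\begin{proof}
Take
$$
S:=\frac{\Q[\epsilon_0,\dots,\epsilon_r]}{\langle\epsilon_0,\dots,\epsilon_r\rangle^2}\times\prod_p\Q\times\prod_\chi\frac{\Q[\zeta]}{\langle\chi\rangle},
$$
where $p$ and $\chi$ run through the primes and the polynomials occurring in $\mathcal E$. Let $\varepsilon$ be the augmentation of the first factor. A series $F\in yS_k[[y]]$ with $\varepsilon(F)=y$ has components
$$
y+\sum_{i=0}^r\epsilon_if_i,\qquad h_p,\qquad\rho_\chi,
$$
with $f_i\in yk[[y]]$. If $\lambda_0,\dots,\lambda_r$ lie in a square zero ideal of a commutative algebra $\Lambda$, then $y+\sum\lambda_if_i$ is the image of $F$ under an algebra map $S\to\Lambda$. So all the equations below have the form~\eqref{composite}. In them $\epsilon$ and $\delta$ are commuting variables with $\epsilon^2=\delta^2=0$.

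To the equations of $\mathcal E$ of types E1)--E4) we attach, respectively,
\begin{align*}
\Bigl(y+\epsilon\sum c_if_i\Bigr)\circ y&=y\circ y,\\
(y+\epsilon f_j)\circ(y+\delta f_i)&=(y+\delta f_i+\epsilon\delta f_l)\circ(y+\epsilon f_j),\\
h_p\circ(y+\epsilon f_i)&=(y+p\epsilon f_j)\circ h_p,\\
\rho_\chi\circ\Bigl(y+\epsilon\sum\zeta^df_{i_d}\Bigr)&=(y+\epsilon f_j)\circ\rho_\chi.
\end{align*}
Denoting derivatives by primes, these say that
\begin{equation}\label{translated}
\begin{aligned}
\sum c_if_i&=0,&\qquad f_l&=f_if_j'-f_i'f_j,\\
h_p'f_i&=p\,f_j\circ h_p,&\qquad\rho_\chi'\sum\zeta^df_{i_d}&=f_j\circ\rho_\chi.
\end{aligned}
\end{equation}
For each $p$ and $\chi$ we add two further equations of the same kind, namely those expressing that
\begin{equation}\label{rigid}
h_p'f_0=p\,f_0\circ h_p\quad\text{and}\quad\rho_\chi'f_0=f_0\circ\rho_\chi.
\end{equation}
Define $T$ as in Remark~\ref{equations} and put $A:=A(S,T)$.

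Given $g=(g_1,\dots,g_r)$, let $F_g$ be the series with
$$
f_0=y,\qquad f_i=yg_i,\qquad h_p=y^p,\qquad\rho_\chi=\zeta y.
$$
It satisfies~\eqref{rigid}. Equations~\eqref{translated} for $F_g$ are the equations of $\mathcal E$ multiplied by $y$, $y$, $py^p$ and $\zeta y$, respectively. Hence $F_g$ is admissible if and only if $g$ solves $\mathcal E$, and $F^0:=F_{g^0}$ satisfies~\eqref{admissible} modulo $y^n$. Let $s$ be the twisting map defined by $F^0$. We send a pair $(g,a)\in\Sol(k)\times A_k[[y]]$ to the extension $\gamma_{F_g}$, rewritten in the parameter $y+ay^n$. This is natural in $k$.

\smallskip

\noindent{\em Surjectivity.}\enspace By Proposition~\ref{normal}(1) it suffices to treat $\gamma_F$ with $F\equiv F^0\pmod{y^n}$. Replacing $F$ by $\varphi\circ F\circ\varphi^{-1}$ replaces $f_0$ by $(\varphi'f_0)\circ\varphi^{-1}$. Since $f_0\equiv y\pmod{y^n}$, the equation $\varphi'f_0=\varphi$ has a solution $\varphi\equiv y\pmod{y^n}$. Indeed, it expresses $j-1$ times the coefficient of $y^j$ in $\varphi$ in terms of the preceding coefficients. So we may assume that $f_0=y$. Then~\eqref{rigid} says that $\theta h_p=ph_p$ and $\theta\rho_\chi=\rho_\chi$. As $F\equiv F^0\pmod{y^n}$ and $p<n$, it follows that $h_p=y^p$ and $\rho_\chi=\zeta y$. Therefore $F=F_g$ with $g\in\Sol(k)$.

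\smallskip

\noindent{\em Equivalence and injectivity.}\enspace Suppose that a parameter transforms $\gamma_{F_g}$ into $\gamma_{F_{\tilde g}}$. By Proposition~\ref{normal}(2) it is a scalar series $\varphi$ with $y\varphi'=\varphi$. Thus $\varphi=y$ and $g=\tilde g$. This proves the last assertion of the statement. Suppose now that $(g,a)$ and $(g,\tilde a)$ give the same formal extension. Then the ring defined by $\gamma_{F_g}$ has an automorphism that fixes $A_k$ and takes $y+ay^n$ to $y+\tilde ay^n$. The image of $y$ is a parameter transforming $\gamma_{F_g}$ into itself, so it is $y$. Hence the automorphism is the identity and $a=\tilde a$.
\end{proof}

\section{Programs acting on power series}

We now show that a finite system can impose infinitely many prescribed relations on the coefficients of a series. Put $\m:=yk[[y]]$. In this section $g_\nu$ denotes the coefficient of $y^\nu$ in a series $g$. We freely write equations between compound expressions, with the understanding that one new unknown is introduced for each intermediate result.

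A system is {\em linear} if it involves $g_0=1$ only through equations $g_l=\theta g_j$, and has no other equations of type E2).

\begin{definition}
An operator $\Phi\colon\m\to\m$, given for all $k$, is {\em definable} if there is a linear system with distinguished unknowns $g$ and $w$ such that, for every $k$ and every $g\in\m$, exactly one choice of the other unknowns in $\m$ solves the system, and for this choice $w=\Phi g$.
\end{definition}

Composites and rational linear combinations of definable operators are definable. The operators $\theta$ and $V_p$ are definable. Using E4) with $\chi=\zeta^p-1$ we see that the projection
$$
\Pi_pg:=\sum_{p\mid\nu}g_\nu y^\nu
$$
is definable. The operator $D_pg:=\sum g_{p\nu}y^\nu$ is definable by the equation $V_pw=\Pi_pg$.

\begin{remark}\label{multiples}
Let $\ell$ be a prime that is not a prime of a given linear system. Then $\Pi_\ell$ commutes with all the operations in the system, and so it takes solutions to solutions. Consequently, if a solution in $\m$ is uniquely determined by an unknown $g\in k[[y^\ell]]$, then all its components lie in $k[[y^\ell]]$.
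\end{remark}

\subsection{Programs}
A program $\mathsf P$ transforms a positive integer $\nu$ into a positive integer $\mathsf P(\nu)$, and produces a weight $\lambda_{\mathsf P}(\nu)\in\Q$ which is initially $1$. Programs are formed according to the following rules:

\begin{itemize}

\smallskip

\item[-] $\inc_p$ multiplies the integer by the prime $p$, and $\wt_c$ multiplies the weight by $c\in\Q$.

\smallskip

\item[-] A finite, possibly empty, sequence of programs is a program, executed from left to right.

\smallskip

\item[-] If the prime $p$ does not occur in $\mathsf P$, then $\lp_p(\mathsf P)$ is the program ``while $p$ divides the integer, divide it by $p$ and execute $\mathsf P$''.

\smallskip

\end{itemize}
A program does not change the exponent of a prime that does not occur in it. Hence every program terminates on every input. We attach to $\mathsf P$ the operator $\mathsf P^*$ given by
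$$
(\mathsf P^*g)_\nu:=\lambda_{\mathsf P}(\nu)\,g_{\mathsf P(\nu)}.
$$

\begin{lemma}\label{programs}
The operator $\mathsf P^*$ is definable for every program $\mathsf P$.
\end{lemma}

\begin{proof}
We have $\inc_p^*=D_p$, $\wt_c^*=c$ and $(\mathsf P_1;\mathsf P_2)^*=\mathsf P_1^*\mathsf P_2^*$. Assume that $\mathsf P^*$ is definable and that $p$ does not occur in $\mathsf P$. The equation
$$
w=(1-\Pi_p)g+V_p\mathsf P^*w
$$
says that $w_\nu=g_\nu$ if $p\nmid\nu$, and that $w_{p\nu}=\lambda_{\mathsf P}(\nu)w_{\mathsf P(\nu)}$ for all $\nu$. Since $p$ has the same exponent in $\nu$ and in $\mathsf P(\nu)$, induction on this exponent shows that $w=\lp_p(\mathsf P)^*g$ is the only solution. The intermediate results are determined by $g$ and $w$.
\end{proof}

For a prime $\ell$ and a sequence $(t_i)_{i\ge0}$ in $k$, we write
$$
\langle t_i\rangle:=\sum_{i\ge0}t_i\,y^{\ell2^i}.
$$

\begin{lemma}\label{reindex}
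For each primitive recursive function $a\colon\N\to\N$ there is a definable operator $\Phi_a$ such that
$$
\Phi_a\langle t_i\rangle=\langle t_{a(i)}\rangle
$$
for all sequences $(t_i)$ and all sufficiently large primes $\ell$.
\end{lemma}

\begin{proof}
By a theorem of Meyer and Ritchie~\cite{MR}, the function $a$ is computed by a finite list of instructions on registers holding natural numbers. The instructions are $X:=0$, $X:=Y$, $X:=X+1$, and ``repeat a given list as many times as the value held by $X$ on entry''.

Represent each register by the exponent of a prime, which we denote by the same letter. Then $X:=0$ is $\lp_X$ of the empty program. If $Z$ is a new register, initially zero, then
$$
\lp_Y(\inc_X;\inc_Z);\lp_Z(\inc_Y)
$$
adds $Y$ to $X$ and leaves $Y$ unchanged. This provides $X:=Y$. A repetition is simulated by copying $X$ into a new register and looping on the copy. Let the prime $2$ hold the input and the output, and clear the other registers at the end.

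We obtain a program $\mathsf P$ of weight $1$ such that $\mathsf P(m2^i)=m2^{a(i)}$ whenever $m$ is not divisible by any prime occurring in $\mathsf P$. Now take
$$
\Phi_a:=\Bigl(\prod_p(1-\Pi_p)\Bigr)\mathsf P^*,
$$
where $p$ runs through the odd primes occurring in $\mathsf P$.
\end{proof}

\subsection{Supports and products}
It remains to force a series to have the form $\langle t_i\rangle$, and to multiply two such series coefficient by coefficient. For $p=2,5$ consider the program
$$
\mathsf K_p:=\lp_p(\inc_3;\wt_{1/p});\lp_3(\inc_p).
$$
If $3\nmid\nu$ and $p$ has exponent $e$ in $\nu$, then $\mathsf K_p$ returns $\nu$ with weight $p^{-e}$. So the definable operator $M:=(1-\Pi_3)\mathsf K_2^*\mathsf K_5^*\theta$ satisfies
\begin{equation}\label{M}
(Mg)_\nu=\begin{cases}m\,g_\nu&\text{if $\nu=2^i5^jm$ with $m$ prime to $30$,}\\0&\text{if $3\mid\nu$.}\end{cases}
\end{equation}

\begin{lemma}\label{support}
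Let $\ell>5$ be a prime and let $g\in\m$.

\begin{enumerate}

\smallskip

\item The series $g$ has the form $\langle t_i\rangle$ if and only if $\Pi_5g=0$ and $Mg=\ell g$.

\smallskip

\item We have $g_{\ell2^i}=0$ for all $i\ge0$ if and only if there is $z\in\m$ such that
\begin{equation}\label{vanish}
\Pi_3z=0,\qquad(1-\Pi_5)z=(1-\Pi_5)(1-\Pi_3)g,\qquad z=(M-\ell)D_5z.
\end{equation}
In this case $z$ is unique.

\end{enumerate}
\end{lemma}

\begin{proof}
Item~(1) follows at once from~\eqref{M}, because nonzero integers are invertible in $k$. Equations~\eqref{vanish} say that $z_\nu=0$ when $3\mid\nu$, and that
$$
z_{2^im}=g_{2^im}\quad\text{and}\quad z_{2^i5^jm}=(m-\ell)\,z_{2^i5^{j+1}m}
$$
for $m$ prime to $30$. For $m\ne\ell$ their only solution is $z_{2^i5^jm}=(m-\ell)^{-j}g_{2^im}$. For $m=\ell$ they hold if and only if all the $z_{2^i5^j\ell}$ and all the $g_{2^i\ell}$ vanish.
\end{proof}

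\begin{lemma}\label{products}
Let $u=\langle u_i\rangle$, $v=\langle v_i\rangle$ and $w=\langle w_i\rangle$, and set
$$
g:=[u,V_3v]-\tfrac12\,\theta V_2V_2w.
$$
Then $u_iv_i=w_i$ for all $i$ if and only if $g_{\ell2^i}=0$ for all $i$.
\end{lemma}

\begin{proof}
We have
$$
[u,V_3v]=\sum_{i,j}\ell\,(3\cdot2^j-2^i)\,u_iv_j\,y^{\ell(2^i+3\cdot2^j)}.
$$
If $i<j$ or $i>j$, then $2^i+3\cdot2^j$ has the odd factor $1+3\cdot2^{j-i}$ or $2^{i-j}+3$, respectively. So it is a power of $2$ only when $i=j$. It follows that $g_\ell=g_{2\ell}=0$ and that $g_{\ell2^{i+2}}=\ell\,2^{i+1}(u_iv_i-w_i)$.
\end{proof}

\section{The universal algebra}

Let $W_0,W_1,\dots$ be a standard enumeration of the recursively enumerable subsets of $\mathbb Z[X_0,X_1,\dots]$, and put
$$
B_e:=\Q[X_0,X_1,\dots]/\langle W_e\rangle.
$$
Every recursively presented commutative $\Q$-algebra occurs in this list. We first describe all the $B_e$ by a single family of equations of a very simple form.

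\begin{lemma}\label{universal}
There are primitive recursive functions $a_1,a_2,a_3,b_1,b_2,b_3$ with the following property. For each $c\in\N$, the set $\Hom(B_c,k)$ is in bijection, naturally in $k$, with the set of sequences $(t_i)_{i\ge0}$ in $k$ such that
\begin{equation}\label{ring}
t_0=1,\qquad t_1=c,\qquad t_{a_1(j)}+t_{a_2(j)}=t_{a_3(j)},\qquad t_{b_1(j)}t_{b_2(j)}=t_{b_3(j)}
\end{equation}
for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial ring over $\mathbb Z$ in the variables $C$, $X_i$, $Y_e$ and $Z_e$, with $i,e\in\N$. Let $J$ be the ideal generated by
$$
Y_e(C-e),\qquad Y_eZ_e,\qquad Y_e+Z_e(C-e)-1,\qquad Y_ef\quad(f\in W_e),
$$
for all $e$. This ideal is recursively enumerable. Consider a ring map $P/J\to k$ with $C\mapsto c$. The first three relations force $Y_e\mapsto0$ and $Z_e\mapsto(c-e)^{-1}$ for $e\ne c$, and they force $Y_c\mapsto1$ and $Z_c\mapsto0$. Hence these maps correspond to the elements of $\Hom(B_c,k)$.

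Choose a computable enumeration $q_0=1,q_1=C,q_2,\dots$ of $P$ without repetitions. A map $q_i\mapsto t_i$ is a ring map that kills $J$ if and only if $t_0=1$, $t_i+t_j=t_l$ whenever $q_i+q_j-q_l\in J$, and $t_it_j=t_l$ whenever $q_iq_j=q_l$. The two sets of triples $(i,j,l)$ involved are nonempty and recursively enumerable. Therefore each of them is the image of a primitive recursive map $\N\to\N^3$.
\end{proof}

\begin{theorem}\label{main}
There exist a finite dimensional $\Q$-algebra $A$, an integer $n$ and a computable sequence of upper triangular twisting maps
$$
s^c\colon C_n\ot A\to A\ot C_n\qquad(c\in\N),
$$
for which there are bijections
$$
\Hom(B_c,k)\times A_k[[y]]\longrightarrow X_\infty(s^c,k),
$$
natural in the commutative $\Q$-algebra $k$. Two pairs give equivalent formal extensions if and only if their first components coincide.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{reindex} to the six functions of Lemma~\ref{universal} and to the constant functions $0$ and $1$. Fix systems defining the eight resulting operators, as well as $M$ and $D_5$. Choose $n>5$ greater than all the primes of these systems. Then choose a prime $\ell\ge n$ large enough for Lemma~\ref{reindex} to hold for the eight functions.

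Consider the system $\mathcal E$ formed by the following equations and by the equations~\eqref{vanish} for $g$ and $z$:
\begin{align}
&\theta\kappa=0,\quad\theta x_1=x_1,\quad x_2=V_2x_1,\quad(j-1)x_{j+1}=[x_1,x_j]\quad(2\le j<\ell),\label{e1}\\
&\omega=x_\ell+V_2\omega,\qquad\Pi_5t=0,\qquad Mt=\ell t,\label{e2}\\
&\Phi_0t=\omega,\qquad\theta\Phi_1t=[\kappa,\omega],\qquad\Phi_{a_1}t+\Phi_{a_2}t=\Phi_{a_3}t,\label{e3}\\
&g=[\Phi_{b_1}t,V_3\Phi_{b_2}t]-\tfrac12\,\theta V_2V_2\Phi_{b_3}t.\label{e4}
\end{align}
All its primes are less than $n$.

Fix $c\in\N$. The values $\kappa=c$ and $x_j=y^j$ solve~\eqref{e1}. Give the unknowns of~\eqref{e1}, including its intermediate results, these values, and give all the other unknowns the value $0$. Since $x_\ell\equiv0\pmod{y^{n-1}}$, the resulting tuple $g^0$ satisfies $\mathcal E$ modulo $y^{n-1}$. Let $A$ and $s^c$ be given by Proposition~\ref{realization}. The algebra $A$ does not depend on $c$. By Lemma~\ref{universal}, we only have to identify $\Sol(k)$ with the set of solutions of~\eqref{ring}.

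Take an element of $\Sol(k)$. Equations~\eqref{e1}, together with the prescribed coefficients, give $\kappa=c$ and $x_j=y^j$. The unknowns that do not belong to~\eqref{e1} lie in $\m$. By~\eqref{e2} and Lemma~\ref{support}(1), we have $\omega=\langle1\rangle$ and $t=\langle t_i\rangle$ for some sequence $(t_i)$. Since $[\kappa,\omega]=c\,\theta\omega$, Lemma~\ref{reindex} shows that~\eqref{e3} is equivalent to the first three conditions in~\eqref{ring}. By Lemmas~\ref{reindex}, \ref{support}(2) and~\ref{products}, equations~\eqref{e4} and~\eqref{vanish} can be solved if and only if the last condition in~\eqref{ring} holds. All the unknowns are determined by $(t_i)$.

Conversely, the same lemmas show that each solution of~\eqref{ring} gives a solution of $\mathcal E$ in which the unknowns not belonging to~\eqref{e1} lie in $\m$. The series $t$, $\omega$, $[\kappa,\omega]$ and the two terms on the right side of~\eqref{e4} lie in $k[[y^\ell]]$. By Remark~\ref{multiples}, so do $z$ and all the intermediate results. As $\ell\ge n$, these unknowns vanish modulo $y^{n-1}$, and so the solution belongs to $\Sol(k)$.
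\end{proof}

Together with Subsection~\ref{schemes}, this characterizes the schemes of formal extensions of finite dimensional $\Q$-algebras. Up to a product with an infinite dimensional affine space, they are the spectra of the recursively presented algebras.

\begin{remark}
The algebra $A$ has the form $A(S,T)$. If $E:=\bigoplus\Q1_v$ and $\mathfrak r$ is the radical of $A$, then $\mathfrak r\ot_E\mathfrak r\ot_E\mathfrak r=0$. So the Hochschild cohomology of $A$ vanishes in degrees greater than $2$, and the deformations of $A$ are unobstructed.
\end{remark}

\subsection{Consequences for truncated polynomial extensions}
In this subsection $A$ and $n$ are as in Theorem~\ref{main}. Fix $c$, write $B:=B_c$, and let $O_N$ and $O_\infty$ be the algebras attached to $s^c$ in Subsection~\ref{schemes}. By Yoneda's lemma, the theorem provides algebra maps
\begin{equation}\label{retract}
B\longrightarrow O_\infty=\varinjlim O_N\longrightarrow B
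\end{equation}
whose composite is the identity.

\begin{corollary}\label{undecidable}
Let $k$ be a field of characteristic zero. No algorithm decides, given $c$, whether $s^c$ extends over $k$ to twisting maps $C_N\ot A\to A\ot C_N$ for all $N$. No algorithm decides whether it extends to a formal extension. Moreover, there is no computable function $N(c)$ such that, for all $c$, an extension to $C_{N(c)}$ guarantees extensions to all orders.
\end{corollary}

\begin{proof}
From a Turing machine one computes an index $c$ such that $W_c$ consists of all the $X_i$ and, in case the machine halts, also of $1$. If the machine does not halt, then $B=\Q$ and $s^c$ has a formal extension over $\Q$. If it halts, then $B=0$. In this case $O_\infty=0$ by~\eqref{retract}, and so $O_N=0$ for some $N$. This proves the first two assertions.

For the last one, suppose that such a function exists. If the machine does not halt, then $O_{N(c)}\ne0$. If it halts, then $X_{N(c)}(s^c,k)$ is empty. We claim that the function cannot exist even if only these indices are considered. To see this, let $K$ be an algebraic closure of $k$. If $k=K$, then $X_{N(c)}(s^c,k)$ is empty exactly when $O_{N(c)}=0$, which can be tested by a Gr\"obner basis computation. This would solve the halting problem.

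For arbitrary $k$ we use the equations $O_N$ only through rational points. When the machine has not halted after a given number of steps, the relations of $B$ enumerated so far have a solution in $\Q$. Given $N$, the map $O_N\to B$ of~\eqref{retract} factors through the algebra defined by finitely many relations of $B$. The maps in Theorem~\ref{main} are given by explicit formulas that are the same for all these indices, so such a factorization can be found by search, whether or not the machine halts. Carry out this search for $N=N(c)$. If the relation $1$ is among the finitely many relations used, the machine halts. If it is not, then $X_{N(c)}(s^c,\Q)$ is nonempty, so $s^c$ extends over $k$ to all orders and the machine does not halt. Again this would solve the halting problem.
\end{proof}

\begin{corollary}\label{approximation}
There is an upper triangular twisting map $s\colon C_n\ot A\to A\ot C_n$ that extends over $\Q$ to $C_N$ for every $N$, and that has a formal extension over a field $k\supseteq\Q$ if and only if $k$ has infinite transcendence degree.
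\end{corollary}

\begin{proof}
Take for $B$ the field $\Q(X_0,X_1,\dots)$, presented by adjoining an inverse for each nonzero polynomial. The statement about formal extensions follows from Theorem~\ref{main}. The field $B$ is the union of finitely generated subalgebras $\Q[X_0,\dots,X_m,1/f]$, and each of these has a map to $\Q$. Since $O_N$ is finitely generated, its image in $B$ is contained in one of them. Hence $X_N(s,\Q)$ is nonempty.
\end{proof}

\begin{corollary}\label{murphy}
For every affine scheme $Z$ of finite type over $\Q$ there is an index $c$ such that $Z$ is a retract of the scheme $X_N(s^c,-)$ for all sufficiently large $N$.
\end{corollary}

\begin{proof}
Choose $c$ with $Z=\Spec B$. Since $B$ is finitely presented, the first map in~\eqref{retract} factors through $O_N$ for all large $N$.
\end{proof}

By Greenberg's theorem~\cite{Gr}, the behaviour in Corollary~\ref{approximation} is impossible for deformations of a finite dimensional algebra.

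\subsection{Bijective twisting maps}
The components $h_p=y^p$ used in Proposition~\ref{realization} have no linear term, which makes $\gamma_1$ non injective. If the system has no equations of type E3), then the linear coefficient of $F^0$ is invertible in $S$. In that case $\gamma_1$ is an automorphism, and $s$ is bijective by \cite[Remark~4.8]{GGV2}.

The Skolem problem asks whether a given linear recurrence sequence of rational numbers has a zero term (see~\cite{OW}).

\begin{proposition}
Let $(u_\nu)_{\nu\ge0}$ be a sequence of rational numbers satisfying a linear recurrence whose characteristic polynomial $\chi$ has $\chi(0)\ne0$. From the recurrence and the initial terms one can compute a finite dimensional $\Q$-algebra $A$ and a bijective upper triangular twisting map $s\colon C_4\ot A\to A\ot C_4$, such that $s$ has a formal extension over $\Q$ if and only if $u_\nu\ne0$ for all $\nu\ge4$.
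\end{proposition}

\begin{proof}
There is a linear form on $\Q[\zeta]/\langle\chi\rangle$ that takes $\zeta^\nu$ to $u_\nu$ for all $\nu$. So the operator $\Psi g:=\sum u_\nu g_\nu y^\nu$ is definable by equations of types E1) and E4). Consider the system
\begin{align*}
&\theta x_1=x_1,\qquad\theta x_2=2x_2,\qquad x_3=[x_1,x_2],\qquad2x_4=[x_1,x_3],\\
&(\theta-2)\omega-[x_1,\omega]=2x_4,\qquad\Psi g=\omega.
\end{align*}
Modulo $y^3$, prescribe $x_j\equiv y^j$ and $\omega\equiv g\equiv0$, and give the intermediate results the corresponding values. The first line forces $x_j=y^j$. The next equation says that $(\nu-2)(\omega_\nu-\omega_{\nu-1})$ equals $2$ for $\nu=4$ and $0$ otherwise, so that $\omega=\sum_{\nu\ge4}y^\nu$. Thus the system is solvable over $\Q$ if and only if $u_\nu\ne0$ for all $\nu\ge4$. Now apply Proposition~\ref{realization} with $n=4$.
\end{proof}

\begin{thebibliography}{AGGV}

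\bibitem[AGGV]{AGGV} J. Arce, J. A. Guccione, J. J. Guccione and C. Valqui, {\em Twisted tensor products of $K^n$ with $K^m$}, arXiv:1603.01222.

\bibitem[BV]{BV} R. Bances and C. Valqui, {\em On the classification of graded twisted planes}, arXiv:1907.09374.

\bibitem[BM]{BM} L. Berg and G. Meinardus, {\em Functional equations connected with the Collatz problem}, Results Math. 25 (1994), 1--12.

\bibitem[Br]{Br} S. Brenner, {\em Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra 6 (1967), 100--114.

\bibitem[Brz]{Brz} T. Brzezi\'nski, {\em Deformation of algebra factorisations}, arXiv:math/9905178.

\bibitem[CSV]{CSV} A. \v Cap, H. Schichl and J. Van\v zura, {\em On twisted tensor products of algebras}, Comm. Algebra 23 (1995), 4701--4735.

\bibitem[C]{C} C. Cibils, {\em Non-commutative duplicates of finite sets}, J. Algebra Appl. 5 (2006), 361--377.

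\bibitem[CG]{CG} A. Conner and P. Goetz, {\em The Koszul property for graded twisted tensor products}, arXiv:1708.02514.

\bibitem[Co]{Co} J. H. Conway, {\em Unpredictable iterations}, Proc. Number Theory Conference (Boulder, 1972), 49--52.

\bibitem[DL]{DL} J. Denef and L. Lipshitz, {\em Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.

\bibitem[Ge]{Ge} M. Gerstenhaber, {\em On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem[Gr]{Gr} M. J. Greenberg, {\em Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[GGV1]{GGV1} J. A. Guccione, J. J. Guccione and C. Valqui, {\em Twisted planes}, arXiv:0712.4094.

\bibitem[GGV2]{GGV2} J. A. Guccione, J. J. Guccione and C. Valqui, {\em Non commutative truncated polynomial extensions}, arXiv preprint, August 2010.

\bibitem[H]{H} G. Higman, {\em Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

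\bibitem[J]{J} J. Jelisiejew, {\em Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020), 581--610.

\bibitem[MR]{MR} A. R. Meyer and D. M. Ritchie, {\em The complexity of loop programs}, Proc. 22nd ACM National Conference (1967), 465--469.

\bibitem[Mi]{Mi} M. Minsky, {\em Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines}, Ann. of Math. 74 (1961), 437--455.

\bibitem[OW]{OW} J. Ouaknine and J. Worrell, {\em Decision problems for linear recurrence sequences}, Lecture Notes in Comput. Sci. 7550 (2012), 21--28.

\bibitem[V]{V} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Z]{Z} A. B. Zheglov, {\em On the structure of two-dimensional local skew fields}, Izv. Math. 65 (2001), 23--55.

\end{thebibliography}

\end{document}
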